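# Symplectic normal crossings in arbitrary codimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tehrani, McLean and Zinger proved that symplectic forms on normal crossings divisors and varieties can be deformed, in families, to forms admitting regularizations. Their branches have real codimension 2 and intersect positively. We treat branches of arbitrary even codimension, equivariantly under a compact Lie group. Their theorem remains true if no two branches of codimension at least 4 meet, and it fails for every other type of crossing. In all codimensions it holds with positivity replaced by a pointwise tameness condition, and the general deformation problem satisfies an h-principle. In ambient dimension at most 10 we compute the complete obstruction.

## 1. Introduction

A regularization of a normal crossings (NC) configuration of symplectic submanifolds is a compatible system of standard symplectic tubular neighborhoods of its strata. It can exist only if the branches are symplectically orthogonal, so in general the symplectic form must first be deformed.

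**Known results.** Positive intersections were made orthogonal by Gompf [Go1, Lemma 2.3] for surfaces in 4-manifolds, and by McLean [Mc, Lemma 5.3] for simple crossings divisors. Tehrani, McLean and Zinger proved that the projection
$$\mathrm{Aux}\longrightarrow \mathrm{Symp}^+\tag{1}$$
from regularized forms to positive forms is a weak homotopy equivalence. They did so for simple crossings in [TMZ1, Theorems 2.13, 2.17], and for all NC divisors and varieties in [TMZ2, Theorems 3.4, 4.5]. These theorems assume codimension 2 and involve no group action. To my knowledge they are still the strongest deformation results of this kind; for later uses see [TMZ3, BH26].

In higher codimension, Guadagni [Gu] constructed compatible neighborhoods for finitely many embedded submanifolds that are *already orthogonal*. Her construction is equivariant for a compact group preserving each submanifold. Karshon, Tukachinsky and Zimhony [KTZ] proved uniqueness theorems for neighborhoods of stratified subspaces. These neighborhood theorems do not change the angles between branches.

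**What is new.**

* Theorem A contains both theorems of [TMZ2]. It allows one branch of arbitrary codimension at each point and, for tame forms, arbitrary codimensions throughout. It is equivariant, the group may permute the branches, and the deformation is supported arbitrarily close to the set where orthogonality fails.
* Theorem B reduces the general case to a problem about nondegenerate 2-forms that need not be closed.
* Theorem C shows that the codimension hypothesis for positive forms in Theorem A is optimal. It also gives the complete obstruction in dimension at most 10.

## 2. Definitions and results

### Crossing spaces

The following notion covers subvarieties and varieties at once. Let $I$ be a finite set. Let $\mathcal K$ be a family of subsets of $I$ that is closed under taking subsets and contains $\emptyset$ and all singletons. Let $N_i$, $i\in I$, be real vector spaces of positive even dimension. The associated *model* is
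$$\bigcup_{F\in\mathcal K}M_F,\qquad M_F=\mathbb R^\ell\times N_F,\qquad N_F=\bigoplus_{i\in F}N_i .$$
The $M_F$ are its *sheets*. A diffeomorphism between open subsets of models is a homeomorphism that, at each point, matches the germs of sheets bijectively and is a diffeomorphism on each of them.

A *crossing space* $X$ is a second countable Hausdorff space of bounded dimension with an atlas of such models. Near any of its points a model is again a model, with the nonzero coordinates $v_i$ absorbed into $\mathbb R^\ell$. So every $x\in X$ is the center of a chart. The smallest sheet $S=M_\emptyset$ through $x$ is its *stratum*.

There are two main examples.

* An *NC subvariety* $V$ of a manifold $X$ is locally a finite transverse union of closed submanifolds of positive even codimension, its *branches*. Here $\mathcal K$ consists of all subsets of $I$, and the branches are $\{v_i=0\}$.
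* For the *NC varieties* of [TMZ2], $\mathcal K$ at a singular point consists of all proper subsets of $I$. To get a chart, choose coordinates on the deepest intersection $X_I$ and normal coordinates $v_i$ on $X_{I-i}$. Put $v_i=0$ on $X_i$, and extend from smaller to larger intersections. Compatible functions on a transverse collection extend by inclusion–exclusion.

We call $X$ *thin* if, in every chart, each $F\in\mathcal K$ contains at most one $i$ with $\dim N_i\ge4$. The spaces of [TMZ2] have all $\dim N_i=2$.

Forms and metrics on $X$ are given on the sheets, compatibly with restriction. Vector fields and endomorphism fields must in addition be tangent to, respectively preserve, the smaller sheets. Thus an almost complex structure makes every sheet almost complex. A 2-form is *nondegenerate*, or *symplectic*, if it is so on every sheet.

Let $\sigma$ be nondegenerate at $x$. Let $H_i$ be the $\sigma$-complement of $T_xS$ in $T_xM_{\{i\}}$, and identify it with $N_i=T_xM_{\{i\}}/T_xS$. Then
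$$T_xM_F=T_xS\oplus\bigoplus_{i\in F}H_i,\qquad \sigma=\sigma|_S\oplus\Omega_F,\tag{2}$$
where the $\Omega_F$ are compatible symplectic forms on the $N_F$. We write $\Omega$ for this collection. We say that $\sigma$ is, at $x$,

* *orthogonal* if $\Omega_F=\bigoplus_{i\in F}\Omega_i$ for all $F$;
* *tame* if it tames complex structures on the spaces $T_xM_F$ that are compatible with restriction;
* *positive* if $\Omega_F$ and $\bigoplus_{i\in F}\Omega_i$ define the same orientation for all $F$.

Without reference to a point, these conditions are required everywhere. Clearly orthogonal implies tame, and tame implies positive.

Positivity at $x$ means that the orientations of the sheets are products of fixed orientations of $S$ and of the $N_i$. Hence it persists at nearby points. In codimension 2 it is the condition of [TMZ2].

### Regularizations

A *tubular neighborhood* of a stratum $S$ is a diffeomorphism $\Psi$ from a neighborhood of $S$ in the bundle $\pi:\bigcup_F N_F\to S$ onto a neighborhood of $S$ in $X$. It must induce the identity on $S$ and on each normal bundle $N_F$.

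Let $\omega$ be symplectic. A *standard model at $x$* is the germ at $x$ of a tubular neighborhood $\Psi$ of its stratum, of $\Omega_i$-compatible Hermitian structures on the $N_i$, and of unitary connections $\nabla$ on them, such that
$$\Psi^*\omega=\pi^*(\omega|_S)+\sum_i d\lambda_i,\qquad \lambda_i=\tfrac12\Omega_i(v_i,\nabla v_i).\tag{3}$$
It induces a standard model at each nearby point $y$. Indeed, the stratum of $y$ is locally some $\Psi(N_F)$. Its normal bundles are pullbacks of the remaining $N_i$ to $N_F$, and we use $\Psi$ with the pulled-back structures. This operation is transitive. In particular, $\omega$ is orthogonal near $x$.

A *regularization* is a choice of standard model at every point, such that each one induces those at all sufficiently nearby points.

In codimension 2 these are the germs of the regularizations of [TMZ2]. Theirs give ours by taking germs. Conversely, the recipe above gives a tubular neighborhood $\Psi_I$ of every sheet, with Hermitian data. Transitivity says that these patch along the sheets and satisfy $\Psi_I=\Psi_{I'}\circ\mathfrak D\Psi_{I;I'}$ near the zero sections, with $\mathfrak D\Psi_{I;I'}$ product Hermitian. After shrinking domains we have a *weak regularization*. By [TMZ2, §5] and [TMZ1, Lemma 5.8, Corollary 5.9], families of weak regularizations and their equivalences can be cut down to regularizations and equivalences in the strict sense.

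### Conventions

A compact Lie group $G$ acts smoothly on $X$, and $P$ is a parameter manifold without boundary. We let $Y$ be an invariant open subset of $P\times X$. An object "on $Y$" is a smooth family of objects on the slices, and $d$ differentiates along $X$.

All subsets of $Y$ and all objects in the statements below are $G$-invariant. The summands $N_i$ need only be labelled locally. For a path of objects, "near $Z$" refers to a neighborhood independent of the path parameter. As in [TMZ2], weak homotopy equivalences are understood in terms of smooth families over discs.

### Results

**Theorem A.** *Let $\omega$ be a symplectic form on $Y$ and let $Z_0\subset Z\subset Y$ be closed. Suppose that $\omega$ is orthogonal near $Z$ and has a regularization $\mathcal R$ near $Z_0$. Assume one of the following:*

1. *$\omega$ is tame;*
2. *$X$ is thin and $\omega$ is positive.*

*Then there is a smooth path of 1-forms $\mu_\tau$, $\tau\in[0,1]$, vanishing near $Z$ and with $\mu_0=0$, such that:*

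* *each $\omega_\tau=\omega+d\mu_\tau$ is symplectic, and is tame in case 1 and positive in case 2;*
* *$\omega_1$ has a regularization that agrees with $\mathcal R$ near $Z_0$.*

*If $\omega$ tames a given almost complex structure $J$, all $\omega_\tau$ can be chosen to tame $J$.*

Consequently $\mathrm{Aux}\to\mathrm{Symp}^{\rm tame}$ is a weak homotopy equivalence for every crossing space, and (1) is one for every thin crossing space. Both statements hold for invariant forms. Case 1 applies, for example, to complex NC subvarieties of any codimension in Kähler manifolds.

To recover [TMZ2, Theorems 3.4, 4.5], use the notation of that paper. Take $G$ trivial, $P=\operatorname{int}B$, $Z_0=(\overline{N'(\partial B)}\cap P)\times X$ and $Z=Z_0\cup(P\times\overline{X^*})$. Orthogonality is vacuous near $\overline{X^*}$.

**Theorem B (h-principle).** *Let $\omega$ be a symplectic form on a crossing space $X$. Consider paths of 2-forms that start at $\omega$ and end at a tame form. The inclusion of the paths of symplectic forms into the paths of nondegenerate forms is a weak homotopy equivalence. Moreover, the following are equivalent:*

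1. *$\omega$ is homotopic to a tame form through nondegenerate forms;*
2. *$\omega$ is joined to a regularizable form by a path of symplectic forms $\omega+d\mu_\tau$.*

Now let $V$ be an NC subvariety of a manifold $X$, and let $G$ be trivial. Call a branch *thick* if its codimension is at least 4. Let $T$ be the set of points on at least two thick branches.

Suppose that any two thick branches meet in dimension at most 2. This is automatic if $\dim X\le10$. Then no three thick branches meet, and $T$ is a closed submanifold with components of dimension 0 or 2. Its normal bundle $(N,\Omega)$ splits locally as $N_1\oplus N_2$. The *defect* of a compact 2-dimensional component $\Sigma$ is
$$\delta(\Sigma)=\big\langle c_1(N,\Omega)-c_1(N,\Omega_1\oplus\Omega_2),[\Sigma]\big\rangle .\tag{4}$$

**Theorem C.**

1. *Suppose that any two thick branches meet in dimension at most 2. A positive symplectic form can be deformed to a regularizable one if and only if all its defects vanish. In particular this is always possible if $\dim X\le8$, or if $\dim V=\frac12\dim X$.*
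2. *Let $c_1,\dots,c_k$ be positive even integers with $c_1,c_2\ge4$. There is a closed manifold with transverse submanifolds of these codimensions, all passing through a common point, and a positive symplectic form that cannot be deformed to a regularizable one. For $k=2$ and $c_1=c_2=4$ the manifold has dimension 10.*
3. *The map (1) is a weak homotopy equivalence whenever $\dim X\le6$. It is not one for a certain pair of submanifolds of $\mathbb{CP}^2\times\mathbb{CP}^2$.*

## 3. Tools

Fix an invariant metric on $X$. The norm of a tensor at a point is the largest of its norms on the sheets through that point.

**Lemma 1.** *A tame 2-form $\sigma$ on $Y$ tames an almost complex structure on $Y$.*

*Proof.* A tamed structure at a point extends as a constant in a chart and remains tamed nearby. A partition of unity and averaging over $G$ give an endomorphism field $A$ with $\sigma(w,Aw)>0$ for $w\neq0$. It has no real eigenvalues. Put
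$$J=\frac1\pi\lim_{R\to\infty}\int_{-R}^R(t-A)^{-1}dt=\frac2\pi\int_0^\infty A(t^2-A^2)^{-1}dt .$$
This is $j(A)$, where $j=\pm\sqrt{-1}$ on the upper and lower half-planes. So $J^2=-1$, and $J$ is smooth, invariant and compatible with the sheets. If $v=(t-A)w\ne0$, then
$$\sigma(v,(t-A)^{-1}v)=\sigma(w,Aw)>0.$$
Integrating gives $\sigma(v,Jv)>0$. ∎

The retraction $j$ is due to Gompf [Go2, Corollary 4.2]. The computation above gives an affirmative answer to Question 4.3 of that paper.

**The inductive setting.** Let $Y_{<\ell}$ be the closed set of points whose stratum in $X$ has dimension less than $\ell$. From now on $S$ is the set of points whose stratum has dimension exactly $\ell$. In each inductive step, $Z\supset Y_{<\ell}$ is closed and $O$ is an open neighborhood of $Z$. Then $Z\cup S$ and $S\setminus O$ are closed in $Y$.

**Tubular neighborhoods.** A vector field $E$ defined near a submanifold is *Euler-like* if it vanishes there and its linearization induces the identity on the normal bundle. By [BLM, Proposition 2.7], there is a unique germ of tubular neighborhood $\Psi$ carrying the radial field to $E$.

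Suppose $E$ is tangent to a larger submanifold $M'$. Then $\Psi^{-1}(M')$ is a submanifold invariant under the scalings $m_t(v)=tv$, so it is the germ of a subbundle. By uniqueness, $\Psi$ restricts to the tubular neighborhood determined by $E|_{M'}$.

The correspondence therefore holds for $S\subset Y$, sheet by sheet, with parameters and equivariantly. Euler-like fields exist in charts, and they can be patched and averaged.

In a tubular neighborhood put $K\gamma=\int_0^1 m_t^*(\iota_E\gamma)\,dt/t$. The form $K\gamma$ vanishes at the points of $S$, and $dK\gamma+Kd\gamma=\gamma-\pi^*(\gamma|_S)$. Hence
$$\gamma|_S=0\quad\Longrightarrow\quad dK\gamma=\gamma\ \text{ at the points of }S,\ \text{ and near }S\text{ if }d\gamma=0.\tag{5}$$
Here $\gamma|_S$ is the pullback to $S$. An equality "at the points of $S$" is an equality on the tangent spaces of all sheets.

The next lemma uses the logarithmic cut-off familiar from Gromov's local flexibility lemma; see Bär and Hanke [BäH].

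**Lemma 2.** *Let $\beta_u$, $u\in[0,1]$, be 1-forms on a neighborhood $U$ of $S$, with $\beta_0=0$. Suppose they vanish at the points of $S$ and near $S\cap O$. Let $\varepsilon>0$ be continuous on $U$.*

*Then there is $\chi:Y\to[0,1]$, supported in $U\setminus Z$ and equal to 1 near $S\setminus O$, such that the forms $\mu_\tau=\beta_{\tau\chi}$, extended by zero, satisfy*
$$\big|d\mu_\tau-(d\beta_u)|_{u=\tau\chi}\big|<\varepsilon\qquad(0\le\tau\le1).$$
*They vanish near $Z$, and $\mu_\tau=\beta_\tau$ near $S$.*

*Proof.* The difference to be estimated is $\tau\,d\chi\wedge\partial_u\beta_u$. So it suffices to arrange $w|d\chi|<\varepsilon$, where $w=\max_u|\partial_u\beta_u|$. We may assume that $\varepsilon$ is invariant.

In a chart centered on $S$ we have $w\le C|v|$ on compact sets. Choose a locally finite sequence of functions $\varphi_k\ge0$, compactly supported in such charts inside $U\setminus Z$. Arrange that their sum is at most 1 and equals 1 near $S\setminus O$.

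Since $\int_0 dr/r$ diverges, for any $\eta_k>0$ there is $\psi_k:[0,\infty)\to[0,1]$ that equals 1 near 0, is supported in $[0,\eta_k]$, and satisfies $r|\psi_k'(r)|\le\eta_k$. Then
$$w\,\big|d(\varphi_k\psi_k(|v|))\big|\le C_k\eta_k$$
with $C_k$ independent of $\eta_k$. Choose $\eta_k$ so that this is less than $2^{-k}\varepsilon$ on $\operatorname{supp}\varphi_k$. Let $\chi$ be the $G$-average of $\sum_{k\ge1}\varphi_k\psi_k(|v|)$. The estimate survives because $w$ is invariant. The other properties survive because $G$ is compact. ∎

## 4. Orthogonal forms

Work in a chart or in a tubular neighborhood. Call a 2-form *$j$-split* if, for every $F\ni j$, it pairs the vertical space $N_j$ trivially with $TM_{F-j}$ at all points of $M_{F-j}$. Call it *split* if it is $j$-split for all $j$. This condition is linear, and the right side of (3) satisfies it.

If $\omega$ is orthogonal and $y\in M_{F-j}$, the $\omega$-complement of $T_yM_{F-j}$ in $T_yM_F$ is the space $H_j(y)$ of (2). In particular it does not depend on $F$. Being $j$-split then means that $H_j=N_j$.

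**Lemma 3.** *An orthogonal symplectic form is split in some chart centered at any given point. The chart depends smoothly on the parameters.*

*Proof.* We make $\omega$ $j$-split while keeping it $i$-split for every $i\ne j$ for which it already is.

For $y\in M_{F-j}$ write $H_j(y)=\{a+L_ya:a\in N_j\}$, with $L_ya\in\mathbb R^\ell\oplus N_{F-j}$. Define
$$\phi(y+a)=y+a+L_ya$$
on the sheets with $j\in F$, and $\phi=\mathrm{id}$ on the others. Since $H_j(y)$ is independent of $F$, this is well defined and preserves every sheet. It is a local diffeomorphism, and $\phi^*\omega$ is $j$-split.

Suppose $\omega$ is $i$-split, and let $i,j\in F$. We must show that $d\phi$ preserves $N_i$ along $M_{F-i}$. This means that $(\partial_bL)_ya\in N_i$ for $b\in N_i$ and $y\in M_{F-i-j}$.

Fix such $y$, and regard $w=a+L_ya$ and any $z\in\mathbb R^\ell\oplus N_{F-i-j}$ as constant vector fields. The function $y'\mapsto\omega_{y'}(a+L_{y'}a,z)$ vanishes on $M_{F-j}$. Differentiating it at $y$ in the direction $b$ gives
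$$(\partial_b\omega)(w,z)+\omega((\partial_bL)a,z)=0 .$$
Since $d\omega=0$, the first term equals $\partial_w\big(\omega(b,z)\big)-\partial_z\big(\omega(b,w)\big)$. This is zero, because $w$ and $z$ are tangent to $M_{F-i}$ and $\omega$ is $i$-split. So the vector $(\partial_bL)a\in T_yM_{F-j}$ is orthogonal to $T_yM_{F-i-j}$. It therefore lies in $H_i(y)=N_i$. ∎

**Lemma 4.** *Let $\omega$ be symplectic on $Y$, with a regularization $\mathcal R$ on $O$. Let $\alpha$ be a field of orthogonal forms at the points of $S$, with $\alpha|_S=\omega|_S$ and with $\alpha=\omega$ over $S\cap O$.*

*After shrinking $O$, there are a tubular neighborhood $\Psi$ of $S$, Hermitian structures compatible with the forms $\Omega_i$ of $\alpha$, and unitary connections, such that:*

* *their germs along $S\cap O$ are those of $\mathcal R$;*
* *the form $\omega^\sharp=\Psi_*\big(\pi^*(\omega|_S)+\sum d\lambda_i\big)$ equals $\alpha$ at the points of $S$.*

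*If $\omega$ is orthogonal on $Y$ and $\alpha=\omega$, we can also make $\Psi^*\omega$ split.*

*Proof.* Choose an open $O'\supset Z$ with $\overline{O'}\subset O$. Cover $S\cap O$ by charts coming from $\mathcal R$. Cover the rest of $S$ by charts disjoint from $\overline{O'}$. We patch local data over this cover and average over $G$, so the result agrees with $\mathcal R$ along $S\cap O'$.

Patching inner products on the $N_i$ and applying polar decomposition gives the Hermitian structures. Unitary connections then patch as well.

After a coordinate change $(x,v)\mapsto(x+\sum A_i(x)v_i,v)$, the spaces $H_i$ of $\alpha$ equal $N_i$ along $S$ in each chart. The radial field of the chart then has as its linearization the projection onto $\bigoplus H_i$ along $TS$. This property survives patching and averaging. The resulting Euler-like field $E$ determines $\Psi$, and $d\Psi(N_i)=H_i$. Thus $\omega^\sharp=\alpha$ at the points of $S$.

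For the last assertion, take all charts split, using Lemma 3. In each chart choose a bump function of the parameters and the $\mathbb R^\ell$-coordinate only. Dividing by the sum gives a partition of unity $f_k$ near $S$ with $df_k(H_i)=0$ along every $M_{F-i}$.

Let $\zeta$ be a vector field on $M_F$ with values in $H_i$ along $M_{F-i}$. The radial field $E_k$ of a split chart satisfies $[E_k,\zeta]\in H_i$ along $M_{F-i}$. Since
$$[f_kE_k,\zeta]=f_k[E_k,\zeta]-df_k(\zeta)E_k,$$
the same holds for $\sum f_kE_k$ and for its average $E$. So the flow of $E$ preserves $H_i$. In the coordinates given by $\Psi$, the distribution $H_i$ is therefore invariant under scaling.

In a local trivialization, write $H_i(x,v)$ as the graph of $(a,b)(x,v):N_i\to\mathbb R^\ell\oplus N_{F-i}$. Invariance says that $a(x,v)=t\,a(x,tv)$ and $b(x,v)=b(x,tv)$. Letting $t\to0$ gives $a=0$ and $b(x,v)=b(x,0)=0$. So $\Psi^*\omega$ is split. ∎

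The next result extends Guadagni's theorem [Gu] to crossing spaces, with parameters and relative to a closed set.

**Proposition 5.** *Let $\omega$ be an orthogonal symplectic form on $Y$. Every regularization $\mathcal R$ defined near a closed set $Z$ agrees near $Z$ with a regularization on $Y$.*

*Proof.* By induction on $\ell$ it suffices to assume $Z\supset Y_{<\ell}$ and to extend $\mathcal R$ to a neighborhood of $Z\cup S$.

Apply Lemma 4 with $\alpha=\omega$ and work in the resulting tubular neighborhood. The forms $\omega^t=\omega^\sharp+t(\omega-\omega^\sharp)$ are split, and they are symplectic near $S$. Put $\beta=K(\omega-\omega^\sharp)$. On each sheet define $\xi_t$ by $\iota_{\xi_t}\omega^t=-\beta$.

The radial field is tangent to $M_{F-i}$ and $\omega-\omega^\sharp$ is split. Hence $\beta(N_i)=0$ along $M_{F-i}$. There $\xi_t$ is $\omega^t$-orthogonal to $N_i$, so it is tangent to $M_{F-i}$. It follows that $\xi_t$ restricts to the corresponding field on $M_{F-i}$, and is a vector field on the crossing space.

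It vanishes to second order along $S$, and identically near $S\cap O$. Its flow $\phi_t$ exists near $S$ up to time 1, and $\phi_1^*\omega=\omega^\sharp$ by (5) and Moser's argument. So $\Psi\circ\phi_1$ satisfies (3). It induces a regularization $\mathcal R'$ on a neighborhood $U$ of $S$.

The set $A\subset U\cap O$ where $\mathcal R'=\mathcal R$ is open and contains $S\cap O$. Choose an open $O'\supset Z$ with $\overline{O'}\subset O$. Then $U'=U\setminus(\overline{O'}\setminus A)$ is a neighborhood of $S$, and $U'\cap O'\subset A$. So the two regularizations glue on $U'\cup O'$. ∎

## 5. Proof of Theorem A

Let $(*)$ denote either the condition "is positive" or the condition "tames $J$", for a fixed $J$. Both are open conditions.

**Proposition 6.** *Let $\omega$ be symplectic, satisfy $(*)$, and be orthogonal on $O$. Suppose there is a path $\alpha_u$ of fields of forms at the points of $S$, all satisfying $(*)$, such that*
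$$\alpha_0=\omega,\qquad \alpha_1\text{ is orthogonal},\qquad \alpha_u|_S=\omega|_S,\qquad \alpha_u=\omega\text{ over }S\cap O .$$
*Then there is a path $\omega+d\mu_\tau$ satisfying $(*)$, with $\mu_0=0$ and $\mu_\tau=0$ near $Z$, whose endpoint is orthogonal near $Z\cup S$.*

*Proof.* Proposition 5 gives a regularization on $O$. Apply Lemma 4 to $\alpha_1$, shrinking $O$.

The connections identify the tangent bundle of $N_F$ with $\pi^*(TS\oplus N_F)$. Use this to extend $\alpha_u-\omega$ to forms $\gamma_u$ near $S$, and put
$$\beta_u=K\big(\gamma_u+u(\omega^\sharp-\omega-\gamma_1)\big).$$
These forms satisfy the hypotheses of Lemma 2. By (5), $\omega+d\beta_u=\alpha_u$ at the points of $S$, and $\omega+d\beta_1=\omega^\sharp$ near $S$.

Choose a neighborhood $U$ of $S$ on which all $\omega+d\beta_u$ satisfy $(*)$. Choose $\varepsilon$ so that their perturbations of size less than $\varepsilon$ do too. Lemma 2 now gives $\mu_\tau$. The endpoint equals $\omega$ near $Z$ and the orthogonal form $\omega^\sharp$ near $S$. ∎

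We now construct the paths $\alpha_u$. In both cases we keep the decomposition (2) and the form $\omega|_S$, and change only $\Omega$.

*The tame case.* If $J$ is not given, choose it by Lemma 1. It induces a complex structure on each $N_i$. At $x\in S$, consider the block-diagonal forms $\Omega'=\bigoplus\Omega_i'$ such that $\omega|_S\oplus\Omega'$ tames $J$ on every sheet. They form an open convex set.

This set is nonempty. Let $p$ and $q$ be the projections of (2) onto $T_xS$ and $N_F$, and note that $q$ is complex linear. Let $\Theta$ be a block-diagonal form taming $J$ on $\bigoplus N_i$. Consider the quadratic form
$$w\longmapsto\omega(pw,pJw)+c\,\Theta(qw,Jqw).$$
Its second term is positive semidefinite with kernel $T_xS$, and its first term is positive definite on $T_xS$. So it is positive definite for large $c$.

Over $S\cap O$ the form $\Omega$ itself belongs to the convex set. After shrinking $O$, patching and averaging give a section $\Omega'$ that equals $\Omega$ over $S\cap O$. Take the straight path from $\Omega$ to $\Omega'$.

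*The positive case.* We adapt the device of adding large normal area forms from [Mc, TMZ1]. Put $e_i=1$ if $\dim N_i=2$, and $e_i=0$ otherwise. For $t\in[0,1]$, let $\Omega^t$ be obtained by multiplying each off-diagonal block $\Omega_{ij}$ by $t^{e_i+e_j}$, where $t^0=1$.

For $t>0$, the form $\Omega_F^t$ is the pullback under $\operatorname{diag}(t^{e_i})$ of $\Omega_F+c\sum_{e_i=1}\Omega_i$, where $c=t^{-2}-1\ge0$. If $\dim N_F=2n$, then
$$\frac1{n!}\Big(\Omega_F+c\sum_{e_i=1}\Omega_i\Big)^n=\sum_{A\subset\{i\in F:\,e_i=1\}}c^{|A|}\,\frac{\Omega_F^{\,n-|A|}}{(n-|A|)!}\wedge\prod_{i\in A}\Omega_i .$$
The term indexed by $A$ involves $\Omega_F$ only through $\Omega_{F\setminus A}$, which is positive. So all terms are nonnegative, and the term $A=\emptyset$ is positive. Thus $\Omega^t$ is positive.

The form $\Omega^0_F$ is the direct sum of the rank 2 blocks and of the restriction of $\Omega$ to the sum of the other blocks. It is positive too. If $X$ is thin, it is orthogonal. Take the path $\Omega^{1-u}$, which is constant wherever $\omega$ is orthogonal.

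*Conclusion.* Apply Proposition 6 for $\ell=0,1,\dots,\dim X$, each time replacing $Z$ by $Z\cup S$. Concatenate the finitely many deformations, reparametrized to be constant near their ends. The final form is orthogonal on $Y$ and equals $\omega$ near the original $Z$. Proposition 5, applied to $Z_0$, gives the required regularization. ∎

## 6. Proof of Theorem B

A *gauge transformation* is an invertible endomorphism field $g$. It acts on 2-forms by $g^*\sigma=\sigma(g\,\cdot,g\,\cdot)$, preserving nondegeneracy and tameness.

**Proposition 7.** *Let $\sigma_u$, $u\in[0,1]$, be nondegenerate forms on $Y$. Suppose $\sigma_0=\omega$ is closed and $\sigma_u=\omega$ near a closed set $Z$. For every continuous $\varepsilon>0$ there are a 1-form $\mu$ and a gauge transformation $g$, with $\mu=0$ and $g=1$ near $Z$, such that*
$$|g^*(\omega+d\mu)-\sigma_1|<\varepsilon .$$

*Proof.* We prove this under the assumption $Z\supset Y_{<\ell}$, by descending induction on $\ell$. For $\ell>\dim X$ it is trivial, and the case $\ell=0$ is the proposition. Let $\sigma_u=\omega$ on $O$.

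*Step 1: make the path constant on $TS$.* Define endomorphisms $B_u$ of $TS$ by $\sigma_u(B_u\,\cdot,\cdot)=-\frac12\dot\sigma_u$ on $TS$. They vanish over $S\cap O$. Using a tubular neighborhood and connections, extend them as $B_u\oplus0$ on $\pi^*(TS\oplus N_F)$. Multiply by a cut-off function that is supported in the tubular neighborhood, vanishes near $Z$, and equals 1 on $S\setminus O$.

Solve $\dot h_u=B_uh_u$ with $h_0=1$, and put $\hat\sigma_u=h_u^*\sigma_u$. Differentiating in $u$ shows that $\hat\sigma_u|_S=\omega|_S$. Also $\hat\sigma_u=\omega$ near $Z\cup(S\cap O)$.

*Step 2: follow the path near $S$ by closed forms.* Choose a continuous $\eta>0$ so small that:

* $\hat\sigma_u+e$ is nondegenerate whenever $|e|<\eta$;
* $|(h_1^{-1})^*e|<\varepsilon$ whenever $|e|<2\eta$.

Put $\beta_u=K(\hat\sigma_u-\omega)$. By (5), $|\omega+d\beta_u-\hat\sigma_u|<\eta/2$ on a neighborhood $U$ of $S$. Lemma 2, with error $\eta/2$, gives $\chi$ and $\mu'=\beta_\chi$. The form
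$$e=\omega+d\mu'-\hat\sigma_\chi$$
satisfies $|e|<\eta$ and vanishes outside $\operatorname{supp}\chi$.

*Step 3: apply the inductive hypothesis.* The forms
$$\sigma'_u=\hat\sigma_{\chi+u(1-\chi)}+e$$
are nondegenerate. They run from the closed form $\omega+d\mu'$ to $h_1^*\sigma_1+e$, and they are independent of $u$ near $Z\cup S$. By induction there are $\mu''$ and $g'$, trivial near $Z\cup S$, with
$$|g'^*(\omega+d\mu'+d\mu'')-h_1^*\sigma_1|<2\eta .$$
Take $\mu=\mu'+\mu''$ and $g=g'h_1^{-1}$. ∎

*Proof of Theorem B.* Let $\sigma_{b,s}$, with $b\in D^n$ and $s\in[0,1]$, be nondegenerate forms with $\sigma_{b,0}=\omega$ and $\sigma_{b,1}$ tame. Suppose they are closed for $b$ in a collar of $\partial D^n$. We must deform this family into paths of closed forms, relative to a smaller collar.

After reparametrizing, we may assume that the paths are constant near $s=0$ and $s=1$. Extend them constantly to $s\in\mathbb R$. Choose $\kappa:D^n\to[0,1]$ supported in the collar and equal to 1 near $\partial D^n$. If $n=0$, take $\kappa=0$.

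Apply Proposition 7 with $P=\operatorname{int}D^n\times\mathbb R$ to the path
$$u\longmapsto\sigma_{b,\,(\kappa(b)+u(1-\kappa(b)))s}.$$
It starts at a closed family. It is constant near $\{s\le0\}$ and for $b$ near $\partial D^n$. We obtain closed forms $\omega_{b,s}=\sigma_{b,\kappa(b)s}+d\mu_{b,s}$ and gauge transformations $g_{b,s}$, with $g_{b,s}^*\omega_{b,s}$ as close to $\sigma_{b,s}$ as we wish. Moreover $\mu=0$ and $g=1$ when $s=0$ or $b$ is near $\partial D^n$.

For a close enough approximation, the straight homotopy from $\sigma_{b,s}$ to $g_{b,s}^*\omega_{b,s}$ consists of nondegenerate forms. At $s=1$ they tame the almost complex structure that Lemma 1 provides for $\sigma_{b,1}$. Follow this homotopy by $g_{b,ts}^*\omega_{b,s}$, with $t$ decreasing from 1 to 0. This ends at the symplectic paths $\omega_{b,s}$ and proves the weak equivalence.

For $n=0$ the resulting path has the form $\omega+d\mu_s$. Following it by the deformation of Theorem A shows that condition 1 implies condition 2. The converse holds because regularizable forms are tame. ∎

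## 7. Proof of Theorem C

The defect (4) makes sense for any closed oriented surface in the intersection of two branches. It is invariant under deformation of the form, and it vanishes for orthogonal forms.

### The examples

Let $W=\mathbb P(\mathcal O(-1)\oplus\mathcal O\oplus\mathcal O)\to\mathbb{CP}^1$ be the bundle of lines. Let $\theta$ be its automorphism $\operatorname{diag}(1,\sqrt{-1},-1)$, and let $\eta$ be a $\theta$-invariant Kähler form on $W$.

Put $X=W\times_{\mathbb{CP}^1}W$, with projections $p_1,p_2$ to $W$ and $\pi$ to $\mathbb{CP}^1$. Let $V_1$ be the diagonal and $V_2$ the graph of $\theta$. They have real codimension 4. Since the eigenvalues of $\theta$ are distinct, they meet transversely along three sections. For large $R$ consider
$$\omega=2p_1^*\eta-p_2^*\eta+R\,\pi^*\omega_{FS}.$$

On the fibers $\mathbb{CP}^2\times\mathbb{CP}^2$ we have $\omega^4=24\,p_1^*\eta^2\wedge p_2^*\eta^2>0$. So for large $R$ the form $\omega$ is symplectic on $X$ and gives the complex orientation. On $V_1\cong W$ and $V_2\cong W$ it restricts to the Kähler form $\eta+R\pi^*\omega_{FS}$. Thus all sheets have their complex orientations, and $\omega$ is positive.

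Let $\Sigma\subset V_1\cap V_2$ be the section given by $\mathcal O(-1)$. Along $\Sigma$, the vertical tangent bundle of each $V_i$ is $L=\mathcal O(1)^{\oplus2}$. That of $X$, as a symplectic bundle, is $L\oplus\overline L$. The horizontal contributions to (4) cancel, so
$$\delta(\Sigma)=\deg(L\oplus\overline L)-2\deg L=-4.\tag{6}$$
This proves part 2 for $k=2$ and $c_1=c_2=4$.

In general, multiply $X$ by projective spaces $\Pi_1,\dots,\Pi_k$ of real dimensions $c_1-4,\ c_2-4,\ c_3,\dots,c_k$, and use the product form. Choose a point in each $\Pi_j$. The $j$-th submanifold is the preimage of this point, intersected with the preimage of $V_j$ if $j\le2$. The product form is positive. The defect of the first two submanifolds on $\Sigma\times\{\mathrm{pt}\}$ is still $-4$. This proves part 2.

For part 3, every NC subvariety in dimension at most 6 is thin, so Theorem A applies. Now regard $(X,V_1\cup V_2)$ as a locally trivial bundle of pairs over $\mathbb{CP}^1$. Suppose (1) were a weak equivalence for its fiber. Then the fiberwise restriction of $\omega$ could be deformed to a fiberwise orthogonal form, first over one hemisphere and then over the other relative to its boundary. The number (6) depends only on the vertical bundles, so it would vanish. This contradiction proves part 3.

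### The space of positive angles

**Lemma 8.** *Let $(N_1,\Omega_1)$ and $(N_2,\Omega_2)$ be symplectic vector spaces of dimension at least 4. Let $C$ be the space of positive forms on $N_1\oplus N_2$ with these diagonal blocks. Then $C$ is simply connected, and the first Chern class defines an injection $\pi_2(C)\to\mathbb Z$.*

*Proof.* Fix $\dim N_2=2m\ge4$, and let $\dim N_1=2k$ vary over $k\ge0$. In symplectic bases,
$$\operatorname{Pf}\begin{pmatrix}A&B\\-B^T&D\end{pmatrix}=\operatorname{Pf}Q(B),\qquad Q(B)=D+B^TA^{-1}B .$$
Let $C_k^\pm$ be the set of $2k\times2m$ matrices $B$ with $\pm\operatorname{Pf}Q(B)>0$. Then $C=C_k^+$ for some $k\ge2$.

*Step 1: the rank strata.* Since $D$ is invertible, $B$ is injective on $\Lambda=\ker Q(B)$. So $\dot B\mapsto(\dot B^TA^{-1}B)|_{\Lambda\times\Lambda}$ maps onto all bilinear forms on $\Lambda$. The derivative of $Q$ therefore maps onto all skew forms on $\Lambda$. This says that $Q$ is transverse to the rank strata of skew matrices. Hence $Q$ has corank 2 on a smooth hypersurface $\mathcal W_k$, and corank at least 4 on a finite union of submanifolds of codimension at least 6.

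*Step 2: $C_k^\pm$ is simply connected for $k\ge1$.* Write $B=(B',r,r')$, where $r,r'$ are the last two rows, and put $Q'=Q(B')$. Up to the sign of $r'$ we have $Q=Q'+r\wedge r'$ in $\bigwedge^2\mathbb R^{2m}$. So
$$\operatorname{Pf}Q=\operatorname{Pf}Q'+\frac{Q'^{\,m-1}\wedge r\wedge r'}{(m-1)!}.$$
This is affine in $r'$. Forgetting $r'$ is thus a projection of the open set $C_k^\pm$ with convex fibers, hence a homotopy equivalence onto its image. The image is the complement, in the vector space of pairs $(B',r)$, of the closed set
$$\Delta^\pm=\{\pm\operatorname{Pf}Q'\le0,\ \ Q'^{\,m-1}\wedge r=0\}.$$
This set has three parts.

* Where $Q'$ is nondegenerate, $r=0$. This part has codimension $2m\ge4$.
* Where $Q'$ has corank 2, $r$ lies in a subspace of codimension 2. This part has codimension 3.
* The rest has codimension at least 6.

By general position, the complement is connected and simply connected.

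*Step 3: $\pi_2(C_k^+)$ is cyclic for $k\ge2$.* The hypersurface $\mathcal W_{k-1}$ is closed in the simply connected manifold $\{\operatorname{corank}Q'\le2\}$, so each of its components separates. By Step 2 its complement $C_{k-1}^+\sqcup C_{k-1}^-$ has exactly two components. Hence $\mathcal W_{k-1}$ is connected.

Let $\mathcal U$ be the set of pairs $(B',r)$ with $r\neq0$ and $\operatorname{corank}Q'\le2$. Its complement has codimension at least 4, so $\mathcal U$ is 2-connected. The set $\Gamma=\mathcal U\cap\Delta^+$ is a closed submanifold of $\mathcal U$ of codimension 3. It fibers over $\mathcal W_{k-1}$ with fiber $\mathbb R^{2m-2}\setminus0$, so it is connected.

By the Thom isomorphism, $H_3(\mathcal U,\mathcal U\setminus\Gamma)$ is cyclic. So is its quotient $H_2(\mathcal U\setminus\Gamma)$. The complement of $\Delta^+$ differs from $\mathcal U\setminus\Gamma$ by a set of codimension at least 4. Therefore $\pi_2(C)=H_2(C)$ is cyclic.

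*Step 4: $c_1$ is injective.* Over a closed connected oriented surface, two sections of a bundle with fiber $C$ can be homotoped to agree outside a disc. The first Chern numbers of the corresponding symplectic bundles then differ by the value of $c_1$ on the difference class in $\pi_2(C)$.

The examples above with two submanifolds have nonzero defect, for all dimensions of $N_1$ and $N_2$ under consideration. So $c_1$ is nonzero on $\pi_2(C)$. A nonzero homomorphism from a cyclic group to $\mathbb Z$ is injective. ∎

### Proof of part 1

The vanishing of the defects is necessary, as noted above. Suppose they vanish. We run the induction of Section 5 with the condition "positive". The defects stay zero throughout, and we only have to supply the paths $\alpha_u$.

On components of $S$ outside $T$, use the path $\Omega^{1-u}$.

At a 0-dimensional stratum in $T$, first use $\Omega^{1-u}$ to split off the rank 2 block, if there is one. Then join the remaining form to $\Omega_1\oplus\Omega_2$, which is possible because $C$ is connected.

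It remains to treat $\ell=2$ along a 2-dimensional component $\Sigma$ of $T$. The forms $\Omega$ and $\Omega_1\oplus\Omega_2$ are two sections of a bundle over $\Sigma$ with fiber $C$. By the step $\ell=0$, they agree near a union $D$ of small disjoint discs around the 0-dimensional strata in $\Sigma$.

By Lemma 8, the only obstruction to a homotopy between them relative to $D$ lies in $H^2(\Sigma,D;\pi_2(C))$. The coefficients are untwisted, because the injection $c_1$ is invariant under the structure group.

If $\Sigma$ is noncompact, this group is zero. If $\Sigma$ is compact, it is $\pi_2(C)$, and $c_1$ maps the obstruction to $\delta(\Sigma)=0$. In either case the homotopy exists, and it can be taken smooth and constant near the centers of the discs. Propositions 6 and 5 complete the proof. ∎

## References

[BäH] C. Bär, B. Hanke, *Local flexibility for open partial differential relations*, arXiv:1809.05703.

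[BH26] S. Bai, S. Haney, *On intrinsic homological mirror symmetry for toric degenerations*, arXiv:2609.21720.

[BLM] H. Bursztyn, H. Lima, E. Meinrenken, *Splitting theorems for Poisson and related structures*, arXiv:1605.05386.

[Go1] R. Gompf, *A new construction of symplectic manifolds*, Ann. of Math. 142 (1995), 527–595.

[Go2] R. Gompf, *Toward a topological characterization of symplectic manifolds*, arXiv:math/0210103.

[Gu] R. Guadagni, *Symplectic neighborhood of crossing divisors*, arXiv:1611.02363.

[KTZ] Y. Karshon, S. Tukachinsky, Y. Zimhony, *Weinstein neighbourhood theorems for stratified subspaces*, arXiv:2507.04897.

[Mc] M. McLean, *The growth rate of symplectic homology and affine varieties*, arXiv:1011.2542.

[TMZ1] M. F. Tehrani, M. McLean, A. Zinger, *Normal crossings singularities for symplectic topology*, arXiv:1410.0609.

[TMZ2] M. F. Tehrani, M. McLean, A. Zinger, *Normal crossings singularities for symplectic topology, II*, arXiv:1908.09390.

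[TMZ3] M. F. Tehrani, M. McLean, A. Zinger, *Normal crossings singularities for symplectic topology: structures*, arXiv:2112.13125.
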